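\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\U}{{\bf U}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\F}{{\bf F}}
\newcommand{\G}{{\bf G}}
\newcommand{\J}{{\bf J}}
\newcommand{\K}{{\bf K}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Words with at most two non-linear variables]{A short proof of the classification of finitely based words with at most two non-linear variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

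\begin{abstract}
The subwords of a word $\U$, together with a zero, form a finite monoid $S(\{\U\})$. O.~Sapir determined when this monoid is finitely based, provided that at most two variables are repeated in $\U$.

We give a short self-contained proof of both forms of her theorem. The negative part uses one lemma on inserting linear variables into a derivation. The positive part is a direct rewriting argument.
\end{abstract}

\maketitle

\section{Introduction}

A monoid is {\em finitely based} (FB) if its identities follow from finitely many of them, and {\em non-finitely based} (NFB) otherwise. McKenzie \cite{RM} proved that no algorithm recognizes the FB algebras among all finite algebras. Work on the corresponding problem for semigroups is surveyed in \cite{SV,MV}.

Many examples come from the following monoids, which Perkins \cite{P} used to produce one of the first finite NFB semigroups. For a set of words $W$, the monoid $S(W)$ consists of a zero and all subwords of words in $W$. The product of two subwords is their concatenation if this is again such a subword, and is zero otherwise. A set $W$ is called FB if $S(W)$ is FB, and a word $\U$ is called FB if $\{\U\}$ is.

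\begin{question}[M.~Sapir, see \cite{SV}]
Can one decide whether a given finite set of words is FB?
\end{question}

A variable is {\em linear} in a word if it has exactly one occurrence there, and {\em non-linear} if it has several. O.~Sapir answered the question for a single word over two letters in \cite{OS}, and for a single word with at most two non-linear variables in \cite{Main}. The second answer has two forms \cite[Theorems 7.1 and 7.2]{Main}. One can be read off the word itself. The other is stated in terms of {\em isoterms}, that is, words which are not a side of any non-trivial identity of the monoid.

The proof in \cite{Main} is the only one known to us. Its negative part applies eight sufficient conditions for being NFB, proved in \cite{JS,OS,MJ1,MJ,OS1}. Its positive part applies a theorem of Lee \cite[Theorem 1.1]{EL} and a theorem of O.~Sapir \cite[Theorem 4.12]{OS2}. A shorter proof of Lee's theorem is given in \cite{OS2}; it still quotes finite basis results of Volkov and of Lee.

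In this article we prove both forms (Theorem \ref{main}) without using any of these results. There are two simplifications. First, each step in a derivation from short identities remains valid after new linear variables are inserted at almost every place where a two-letter subword is unrepeated (Lemma \ref{mark}). Applied to four families of words, this replaces all eight sufficient conditions. Second, in the FB cases every identity can be derived directly from identities with at most two non-linear variables, and for a single word those are easily seen to be finitely based (Section \ref{secFB}).

Several ingredients come from earlier work, and we reprove what we need of them. The facts in Section \ref{secJ} are standard; compare \cite[Fact 3.1]{OS1} and \cite[Theorem 3.5]{Main}. The observation behind Lemma \ref{mark}, that a long stretch of unrepeated two-letter subwords must meet the image of a linear variable, is familiar from \cite{JS,OS,MJ,OS1}. The word in Proposition \ref{grid} is Jackson's \cite[Lemma 5.4]{MJ}. Replacing one letter by a long word, as in Proposition \ref{count}, is the idea of \cite[Lemma 5.3]{OS} and \cite[Theorem 2.7]{MJ1}, and the double transposition used there is modelled on Row 6 of \cite[Table 1]{Main}. Proposition \ref{power} extends Row 4 of that table to higher powers, which makes Row 7 unnecessary. Section \ref{secFB} follows the plan of \cite{OS2}, first balancing the blocks and then removing inversions, and the identity \eqref{rho} is taken from there.

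\section{Junctions and how they determine the short isoterms}\label{secJ}

Words are taken over a countably infinite alphabet of variables, and subwords are contiguous. We fix a word $\U$ in which no variable other than $a$ and $b$ is non-linear, and put $S=S(\{\U\})$. Isoterms are isoterms for $S$. Until Section \ref{secMain} we assume that $\U$ contains two distinct variables.

The letter $t$ always denotes a linear variable, and its different occurrences in a word denote different variables. A {\em block} of a word is a maximal subword containing none of its linear variables. We write $\bu(X)$ for the result of deleting from $\bu$ all variables outside a set $X$, and call $X$ {\em stable} in $\bu\approx\bv$ if $\bu(X)=\bv(X)$. If every pair of variables adjacent in $\bu$ is stable, and $\bu$ and $\bv$ have the same content of at least two variables, then $\bu=\bv$. Indeed, matching the $i$th occurrences of each variable then preserves the order of consecutive letters.

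Substitutions may erase variables. We say that a substitution $\Theta$ {\em fits} $\bu$ if $\Theta(\bu)$ is a subword of $\U$. Thus $S\models\bu\approx\bv$ if and only if $\bu$ and $\bv$ have the same content and $\Theta(\bu)=\Theta(\bv)$ whenever $\Theta$ fits one of them. Deleting variables preserves the identities of $S$. Closing a finite monoid basis under deletions gives a finite semigroup basis, so it does not matter in which sense FB is understood.

The word $\U$ is an isoterm, and so is every subword of an isoterm. In particular $x$ and $xy$ are isoterms. Hence the two sides of an identity $\bu\approx\bv$ of $S$ have the same set $T$ of linear variables, in the same order. The identity is {\em block-balanced} if $\bu(x,T)=\bv(x,T)$ for every $x$, that is, if corresponding blocks are permutations of each other.

A {\em junction} is an occurrence in $\U$ of a two-letter subword formed by two distinct non-linear variables. We say that $\Theta$ {\em separates} $x$ and $y$ if $\Theta(x)$ and $\Theta(y)$ do not commute. The following fact is immediate, and we use it without reference.

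\begin{fact}
Let $x$ and $y$ be non-linear in $\bu$.

(i) If $\Theta$ fits $\bu$, then $\Theta(x)$ and $\Theta(y)$ consist of non-linear variables of $\U$. If $\Theta$ also separates $x$ and $y$, then one of these images contains $a$ and the other contains $b$. When $\U$ has only one junction, they are powers of these letters.

(ii) Let $\bv$ be obtained from $\bu$ by transposing some adjacent occurrences of $x$ and $y$. If no substitution separating $x$ and $y$ fits $\bu$ or $\bv$, then $S\models\bu\approx\bv$.
\end{fact}

\begin{lemma}\label{al}
Suppose that $\Theta$ fits $\bu=x^{e_0}t_1x^{e_1}\cdots t_rx^{e_r}$, where all $e_i\ge0$, that $\Theta(x)$ is a letter, and that each $\Theta(t_i)$ contains some other letter. Then $\bu$ is an isoterm.
\end{lemma}

\begin{proof}
If $S\models\bu\approx\bv$, then $\bv=x^{f_0}t_1x^{f_1}\cdots t_rx^{f_r}$ and $\Theta(\bu)=\Theta(\bv)$. Comparing the initial powers of $\Theta(x)$ in the two images gives $e_0=f_0$. Cancel $\Theta(x^{e_0}t_1)$ and repeat.
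\end{proof}

\begin{lemma}\label{xtx}
Suppose that $\U$ has a junction. If $x$ occurs exactly twice in $\bu$, with a linear variable between its occurrences, then $\bu(x,T)=\bv(x,T)$ for every identity $\bu\approx\bv$ of $S$.
\end{lemma}

\begin{proof}
First, $xtx$ is an isoterm. This follows from Lemma \ref{al} unless the occurrences of $a$, and those of $b$, are consecutive in $\U$. In that case $\U$ contains $aabb$ or $bbaa$, so $xx$, $xxt$ and $txx$ are isoterms, and therefore so is $xtx$.

It follows that $x$ occurs twice in $\bv$, and that its occurrences enclose the same non-empty set of linear variables in $\bu$ and in $\bv$. This determines $\bv(x,T)$.
\end{proof}

A junction has {\em type} 1 if both $a$ and $b$ occur to its right, {\em type} 2 if both occur to its left, and {\em type} $\mu$ if one of them occurs to its left and the other to its right. Every junction has at least one type. The types correspond to the identities
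\begin{gather*}
\sigma_1:\ xytxty\approx yxtxty,\qquad \sigma_2:\ xtytxy\approx xtytyx,\\
\sigma_\mu:\ xtxyty\approx xtyxty.
\end{gather*}

\begin{lemma}\label{types}
Let $\tau\in\{1,2,\mu\}$. If $\U$ has a junction of type $\tau$, then both sides of $\sigma_\tau$ are isoterms. Otherwise $S\models\sigma_\tau$.
\end{lemma}

\begin{proof}
If a substitution separating $x$ and $y$ fits a side of $\sigma_\tau$, then the image of the displayed $xy$ or $yx$ contains a junction of type $\tau$. This proves the second statement.

Conversely, a junction of type $\tau$ yields a substitution that maps $\{x,y\}$ onto $\{a,b\}$ and fits a side of $\sigma_\tau$. So $\sigma_\tau$ fails in $S$. By Lemma \ref{xtx}, every identity of $S$ involving a side of $\sigma_\tau$ is block-balanced, and hence is either trivial or $\sigma_\tau$ itself.
\end{proof}

\begin{lemma}\label{shape}
(i) A junction that is neither the leftmost nor the rightmost one has type $\mu$.

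(ii) If exactly one type occurs in $\U$, then $\U=\C\J\D$, where $\J$ is the only junction. For type $1$ the word $\C$, and for type $2$ the word $\D$, contains neither $a$ nor $b$. For type $\mu$, up to renaming, $\C$ contains $a$ but not $b$, and $\D$ contains $b$ but not $a$.
\end{lemma}

\begin{proof}
(i) Let the junction read $ab$. An earlier junction supplies a $b$ to its left, and a later one supplies an $a$ to its right.

(ii) Two disjoint junctions have types 1 and 2. Two overlapping junctions form, up to renaming, a subword $aba$. The letter $b$ occurs again, by symmetry on the right, and then these junctions have types 1 and $\mu$. So there is only one junction. The rest follows from the definition of the types.
\end{proof}

\section{Four sufficient conditions under which a word is NFB}

Call a two-letter subword of $\bv$ {\em unique} if it occurs in $\bv$ only once. An identity $\bv\approx\bv'$ is an {\em $n$-step} if $S$ satisfies an identity $\hat\bv\approx\hat\bv'$ with the following two properties. The word $\hat\bv$ is obtained from $\bv$ by inserting new linear variables, called {\em markers}, into the middle of all but at most $n$ of the unique subwords. Deleting the markers from $\hat\bv'$ gives $\bv'$.

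\begin{lemma}\label{mark}
Suppose that for every $n$ there are an identity $\bw\approx\bw^*$ of $S$ and a set of words $\W$ which contains $\bw$, does not contain $\bw^*$, and is closed under $n$-steps. Then $\U$ is NFB.
\end{lemma}

\begin{proof}
Suppose that $S$ has a finite basis, and multiply each of its identities by new variables on the left and on the right. Every derivation then consists of passages from $\bv=\Theta({\bf p})$ to $\bv'=\Theta({\bf q})$, where $S\models{\bf p}\approx{\bf q}$ and the length of ${\bf p}$ is at most $n+1$ for some fixed $n$. It suffices to show that such a passage is an $n$-step.

At most $n$ unique subwords of $\bv$ cross a border between the images of the letters of ${\bf p}$. Each of the others lies inside the image of one variable, and uniqueness forces that variable to be linear in ${\bf p}$. Insert the markers into these images. The resulting substitution turns ${\bf p}\approx{\bf q}$ into the required identity $\hat\bv\approx\hat\bv'$.
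\end{proof}

In the rest of this section $n$ is arbitrary, and $N$ is large compared with $n$ and the length of $\U$. Two disjoint junctions are {\em parallel} if both read $ab$ or both read $ba$, and {\em opposite} otherwise.

\begin{prop}\label{grid}
Let $\U$ have junctions of types $1$ and $2$. If $\U$ has no parallel junctions, or no opposite junctions, then it is NFB.
\end{prop}

\begin{proof}
Let $\R$ and $\K$ list the entries of an $N\times N$ matrix of distinct variables by rows and by columns, respectively. Put $\bw=\R t\K$.

Let ${\bf X}$ and ${\bf Y}$ be any two orderings of these variables, and let $\Theta$ fit ${\bf X}t{\bf Y}$ and separate $p$ and $q$. Then $\Theta({\bf X})$ and $\Theta({\bf Y})$ contain a pair of junctions that is parallel if $p,q$ have the same order in ${\bf X}$ and ${\bf Y}$, and opposite otherwise.

So if $\U$ has no opposite junctions, then variables ordered differently in ${\bf X}$ and ${\bf Y}$ have commuting images. Hence $\Theta({\bf X})=\Theta({\bf Y})$, and $S\models\bw\approx\K t\R$. If $\U$ has no parallel junctions, then in the same way $\Theta({\bf X})=\Theta(\overline{\bf Y})$ and $\Theta({\bf Y})=\Theta(\overline{\bf X})$, where the bar denotes reversal. Hence $S\models\bw\approx\overline\K t\overline\R$. In both cases $\bw$ is not an isoterm.

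We show that $\{\bw\}$ is closed under $n$-steps. Variables $p,q$ adjacent in one of $\R,\K$ are at distance at least $N$ in the other. So all two-letter subwords of $\bw$ are unique, and $\hat\bw$ has a marker $s$ between the distant occurrences of $p$ and $q$. Up to renaming, $\hat\bw(p,q,s,t)$ is a side of $\sigma_1$ or $\sigma_2$, hence an isoterm. Thus $\{p,q\}$ is stable in the step. So is $\{p,t\}$, by Lemma \ref{xtx}. The step is therefore trivial, and Lemma \ref{mark} applies.
\end{proof}

\begin{prop}\label{chain}
Let $\U$ have junctions of types $1$ and $\mu$. If no block of $\U$ contains two disjoint junctions, then $\U$ is NFB.
\end{prop}

\begin{proof}
Put
\[\bw=xy\;z_1\cdots z_N\;x\;z_{N+1}\cdots z_{2N}\;y\;t_1z_1t_2z_2\cdots t_{2N}z_{2N},\]
and obtain $\bw^*$ by transposing the first two letters. A substitution that separates $x,y$ and fits $\bw$ or $\bw^*$ would give two disjoint junctions in one block: one in the image of the first two letters, and one in the image of $xz_{N+1}\cdots z_{2N}y$. So $S\models\bw\approx\bw^*$.

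All two-letter subwords of $\bw$ are unique. So in any $n$-step, $\hat\bw$ has markers $s$ inside $z_1\cdots z_N$ and $s'$ inside $z_{N+1}\cdots z_{2N}$. By deleting variables from $\hat\bw$ we obtain the words
\begin{gather*}
xy\,s\,x\,s'y,\qquad yz_1\,s\,y\,t_1z_1,\qquad z_iz_{i+1}\,t_iz_i\,t_{i+1}z_{i+1}\quad(i<2N),\\
x\,s\,z_Nx\,t_1z_N,\qquad x\,s\,xz_{N+1}\,t_1z_{N+1},\qquad y\,s\,z_{2N}y\,t_1z_{2N}.
\end{gather*}
Up to renaming, these are sides of $\sigma_1$ and $\sigma_\mu$, hence isoterms. Every pair of variables adjacent in $\bw$ occurs in one of them. So the step is trivial, and Lemma \ref{mark} applies with $\W=\{\bw\}$.
\end{proof}

\begin{prop}\label{count}
Let $\U$ have at least three junctions and a subword $\F=\J_1b^k\J_2$, where $\J_1,\J_2$ are junctions and $k\ge0$. If $k=0$, assume also that some junction $\J$ is disjoint from $\F$. Then $\U$ is NFB.
\end{prop}

\begin{proof}
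If $k=0$, rename the letters so that $\J_1=ab$. A {\em gap} is a maximal non-empty subword of $\U$ not containing $a$. The two occurrences of $a$ in $\F$ enclose a gap $\G=b^\beta$. Since there are three junctions, some other gap ${\bf H}$ contains $b$. We build $\bw$ from $\U$, using new variables, as follows.
\begin{itemize}
\item Replace one letter of $\G$ by $\Z=z_1\cdots z_N$. This letter is taken from $b^k$ if $k>0$, and from $\J_1$ if $k=0$.
\item Insert $t_0z_1t_1\cdots z_Nt_N$ next to a letter of ${\bf H}$.
\item Insert a linear variable next to a letter of each remaining gap.
\end{itemize}
No letter of a gap other than $\G$ is interior to $\F$, so we can make the insertions without cutting $\F$ or $\J$. Obtain $\bw^*$ from $\bw$ by reversing both $\J_1$ and $\J_2$ if $k>0$, and by reversing $\J$ if $k=0$.

{\bf The identity $\bw\approx\bw^*$ holds in $S$.}
Since $b$ occurs at least three times in $\U$, both $a$ and $b$ are non-linear in $\bw$. Suppose that $\Theta$ separates them and fits $\bw$ or $\bw^*$. Together they have only one occurrence fewer in $\bw$ than in $\U$. So $\Theta$ permutes $a$ and $b$ and erases every $z_i$, since otherwise the image would contain more occurrences of $a$ and $b$ than $\U$ does.

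The part of the word that comes from $\F$ is therefore mapped to a word $\F'$ over $\{a,b\}$ that is one letter shorter than $\F$. On either side, this occurrence of $\F'$ in $\U$ has at least as many letters from $\{a,b\}$ as $\F$ has. Hence $\F'$ is $\F$ without its first or its last letter. By construction, the end letters of $\F'$ are equal if and only if those of $\F$ are. But $\F$ begins and ends with a junction, so removing an end letter reverses this property. This is a contradiction.

{\bf A set closed under $n$-steps.}
Let $\W$ consist of the words that agree with $\bw$ after deletion of $b$, and also after deletion of all variables not in $\U$. Then $\bw\in\W$ and $\bw^*\notin\W$. Let $\bv\approx\bv'$ be an $n$-step with $\bv\in\W$.

In $\bv$, the subword $\Z$ is interrupted by at most $\beta-1$ letters $b$. So at least $N-\beta>n$ of the words $z_iz_{i+1}$ are unique subwords of $\bv$, and one of them receives a marker $s$. Delete all other markers from $\hat\bv\approx\hat\bv'$. Deleting $b$ as well gives an identity $\be\approx\be'$ of $S$. We claim that it is trivial.

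The occurrences of $a$ cut $\be$ into non-empty pieces corresponding to the gaps, and every piece contains a linear variable. Choose one linear variable in each piece and map it to the corresponding gap. By Lemma \ref{al}, the set formed by $a$ and the chosen variables is stable. As the choice was arbitrary, $\{a,t\}$ is stable for every linear $t$. Together with Lemma \ref{xtx}, this shows that $\be\approx\be'$ is block-balanced.

Each pair $\{z_i,z_{i+1}\}$ is stable, because $\be$ deletes to a side of $\sigma_1$ or $\sigma_2$ in these variables, and $\J_1,\J_2$ have types 1 and 2. To treat $\{a,z_i\}$, write ${\bf H}={\bf H}_1b{\bf H}_2$ and substitute
\[a\mapsto a,\quad z_i\mapsto b,\quad s\mapsto b^{\beta-1},\quad t_{i-1}\mapsto{\bf H}_1,\quad t_i\mapsto{\bf H}_2.\]
Map one linear variable of each remaining piece to its gap, and erase all other variables. This takes $\be$ to $\U$, and hence also takes $\be'$ to $\U$. Corresponding blocks have images in the same positions of $\U$, so $\{a,z_i\}$ is stable. All adjacent pairs have now been covered, and $\be=\be'$.

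Thus $\bv'$ agrees with $\bw$ after deletion of $b$, and $s$ lies between the same two occurrences of $a$ in $\hat\bv'$ as in $\hat\bv$. Now map $s$ to $b$, fix the variables of $\U$, and erase the rest. This takes $\hat\bv$, and hence $\hat\bv'$, to $\U$. So deleting from $\bv'$ the variables not in $\U$ leaves $\U$ with one letter of $\G$ removed. Therefore $\bv'\in\W$, and Lemma \ref{mark} applies.
\end{proof}

The double transposition keeps $b$ non-linear in $\bw$, and this matters. For $\U=ababac$, the identity used in the proof of \cite[Lemma 5.3]{Main} fails, because its variable $y$ is linear and can be mapped to $c$. The conclusion of that lemma is correct, by the following corollary.

\begin{cor}\label{two}
If at least two types of junctions occur in $\U$, then $\U$ is NFB.
\end{cor}

\begin{proof}
Suppose that $\U$ is FB. If types 1 and 2 both occur, then Proposition \ref{grid} gives both a parallel and an opposite pair of junctions. There are then at least three junctions, and type $\mu$ occurs by Lemma \ref{shape}(i). So in every case type $\mu$ occurs together with another type.

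By Proposition \ref{chain} or its dual, some block contains two disjoint junctions. Choosing them as close as possible, we get a subword $\F=\J_1b^k\J_2$, up to renaming. As $\J_1$ and $\J_2$ have types 1 and 2, there are both a parallel and an opposite pair. Hence there are at least three junctions, and if $k=0$ then some junction $\J$ is not contained in $\F$. If this $\J$ overlaps $\F$, then together they form a five-letter subword that begins and ends with a junction, and we take that subword as $\F$ instead. Now Proposition \ref{count} gives a contradiction.
\end{proof}

\begin{prop}\label{power}
Let $m\ge1$. Suppose that $\U$ has exactly one junction and contains neither $a^{m+1}b^{m+1}$ nor $b^{m+1}a^{m+1}$. If all the words
\begin{equation}\label{iso}
x^it_1x^jy^kt_2y^l\qquad(i,j,k,l\ge1,\quad i+j\le m+1,\quad k+l\le m+1)
\end{equation}
are isoterms, then $\U$ is NFB.
\end{prop}

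\begin{proof}
Put $\Z=p_1q_1\cdots p_Nq_N$, $\Z'=p_{N+1}q_{N+1}\cdots p_{2N}q_{2N}$ and
\[\bw=(p_1t\,p_2t\cdots p_{2N}t)\;x^m\,\Z\,xy\,\Z'\,y^m\;(tq_1\,tq_2\cdots tq_{2N}).\]
Obtain $\bw^*$ by transposing the central $xy$. Let $\Theta$ separate $x$ and $y$. It cannot fit $\bw^*$, since that would give three junctions. If it fits $\bw$, then the image of the middle block is a word over $\{a,b\}$ with a single junction and at least $m+1$ occurrences of each letter. This is excluded too. So $S\models\bw\approx\bw^*$.

The {\em skeleton} of a word is obtained by keeping only the first and last occurrences of $x$ and $y$, and all occurrences of other variables. Let $\W$ consist of the words that have the same skeleton as $\bw$ and contain each of $x,y$ exactly $m+1$ times. Then $\bw^*\notin\W$. Let $\bv\approx\bv'$ be an $n$-step with $\bv\in\W$.

At least $N-m+1>n$ of the words $p_iq_i$ with $i\le N$ are unique subwords of $\bv$. So $\hat\bv$ has a marker between the first and last $x$, and likewise for $y$. Hence every non-linear variable $r$ of $\hat\bv$ has a linear variable $t_r$ between its first and last occurrences. Put ${\bf r}=\hat\bv(r,t_r)$, and put ${\bf r}=r$ if $r$ is linear. Up to renaming, ${\bf r}$ is a subword of a word \eqref{iso}, so $\hat\bv'$ also deletes to ${\bf r}$. In particular, all numbers of occurrences are preserved.

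Suppose that the last $r$ precedes the first $s$ in one of $\hat\bv,\hat\bv'$. Then this word deletes to ${\bf rs}$, where ${\bf s}$ is defined like ${\bf r}$. This is again a subword of a word \eqref{iso}, up to renaming. So the last $r$ precedes the first $s$ in the other word too.

Any two adjacent letters of the skeleton of $\bw$ are, in some order, the last occurrence of one variable and the first occurrence of another. We have just shown that the order of such occurrences is preserved. Hence $\bv'\in\W$, and Lemma \ref{mark} applies.
\end{proof}

\section{Words that are finitely based by identities with two non-linear variables}\label{secFB}

Let $\Sigma$ be the set of all identities of $S$ with at most two non-linear variables.

\begin{lemma}\label{finite}
The set $\Sigma$ follows from a finite subset of itself.
\end{lemma}

\begin{proof}
Let $L$ be the length of $\U$. A substitution that fits a word erases every variable occurring in it more than $L$ times. So $\Sigma$ contains
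\[xt_1x\cdots t_Lx\,t_{L+1}x\approx xt_1x\cdots t_Lx\,t_{L+1}.\]
Modulo this identity, we may assume that each variable occurs at most $L+1$ times on each side of a given identity in $\Sigma$. Two linear variables that are adjacent on both sides can be merged into one, giving an equivalent identity. When no more can be merged, at most $4(L+1)+1$ linear variables remain. Up to renaming, there are finitely many such identities.
\end{proof}

\begin{prop}\label{fb}
The word $\U$ is FB in each of the following cases.

{\rm(A)} $\U$ has no junction of type $2$ or $\mu$.

{\rm(B)} $\U=\C ab\D$, where $a$ and $b$ are non-linear, $\C$ does not contain $b$, and $\D$ does not contain $a$; and for some $m$, the word $\U$ contains $a^mb^m$ while $\C$ does not contain $a^m$.

In case {\rm(B)}, $S$ satisfies
\begin{equation}\label{rho}
x^mtxyty\approx x^mtyxty.
\end{equation}
\end{prop}

\begin{proof}
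By Lemma \ref{types}, the set $\Sigma$ contains $\sigma_2,\sigma_\mu$ in case (A), and $\sigma_1,\sigma_2$ in case (B). In case (B), every $a$ precedes every $b$ in $\U$. So a substitution that separates two non-linear variables can fit a word only if all occurrences of one of them precede all occurrences of the other. Thus no substitution separating $x,y$ fits the right side of \eqref{rho}. None fits the left side either, since it would place $a^m$ in $\C$. This proves \eqref{rho}.

By Lemma \ref{finite}, it suffices to derive every identity $\bu\approx\bv$ of $S$ from $\Sigma$. We first single out some {\em free} occurrences of the non-linear variables in a word.
\begin{itemize}
\item In case (A), an occurrence of $x$ is free if it is not the first one.
\item In case (B), it is free if it is neither the first nor the last one, or if at least $m$ occurrences of $x$ precede it in its block.
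\end{itemize}
Permuting letters inside blocks does not change whether the $i$th occurrence of $x$ is free.

{\em Using $\Sigma$, a free occurrence of $x$ can be transposed with an adjacent occurrence of any other non-linear variable $y$.}
In case (A), use $\sigma_2$ if $y$ also occurs to the left of the pair, and $\sigma_\mu$ otherwise. In case (B), use $\sigma_1$ or $\sigma_2$, unless the pair consists of the last $x$ and the first $y$. In that situation, at least $m$ occurrences of $x$ precede the pair in its block. Move them next to the leftmost of them by the transpositions already justified, apply \eqref{rho}, and move them back.

In case (B), call a non-linear variable {\em short} if it occurs at most $m$ times and only in one block. In case (A), no variable is short. If $x$ is not short, then each block contains at most one non-free occurrence of $x$. So we can {\em gather} $x$, that is, make its occurrences consecutive in every block by moving free occurrences.

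{\bf Step 1: balancing the blocks.}
Let $T$ be the set of linear variables of $\bu$, and suppose that $\bu(x,T)\ne\bv(x,T)$. Then $x$ is not short in $\bu$. Indeed, in case (B) the words $x^kt$ and $tx^k$ are isoterms for $k\le m$, because $\U$ contains $a^kb$ and $ab^k$.

Gather $x$ in $\bu$. The identity $\bu(x,T)\approx\bv(x,T)$ belongs to $\Sigma$ and can now be applied: the other letters of each block are absorbed into the images of the neighbouring linear variables, or are left outside at the ends of the word. This changes $\bu(x,T)$ into $\bv(x,T)$ and does not change $\bu(y,T)$ for $y\ne x$. After doing this for every $x$, we may assume that $\bu\approx\bv$ is block-balanced.

{\bf Step 2: removing the inversions.}
Match the $i$th occurrences of each variable in $\bu$ and $\bv$. If $\bu\ne\bv$, then some adjacent occurrences $c,d$ in $\bu$ have the opposite order in $\bv$. They belong to distinct non-linear variables $x,y$. Let $\bu'$ be obtained by transposing them. By induction on the number of inversions, it suffices to derive $\bu\approx\bu'$ from $\Sigma$. We may assume that neither $c$ nor $d$ is free.

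{\bf Case (A).}
Here $c,d$ are the only non-free occurrences of $x,y$. They have the same order in $\bu'$ and $\bv$, so $\bu'(x,y,T)$ can be turned into $\bv(x,y,T)$ by moving free occurrences. Hence $\bu(x,y,T)\approx\bu'(x,y,T)$ belongs to $\Sigma$. In each block of $\bu$, move the occurrences of $x$ and $y$ together without changing their order. Apply this identity as in Step 1, and undo the moves. The result is $\bu'$.

{\bf Case (B).}
If $c,d$ are both first or both last occurrences, use $\sigma_1$ or $\sigma_2$. Otherwise we may assume that they are the last $x$ and the first $y$. Then $\bu(x,y,T)$ and $\bu'(x,y,T)$ are, in some order, $\A xy\B$ and $\A yx\B$, where $\A$ does not contain $y$ and $\B$ does not contain $x$.

Since $\bu\approx\bv$ is block-balanced, one of $\bu(x,y,T)$ and $\bv(x,y,T)$ equals $\A xy\B$, while in the other some $y$ precedes some $x$. Hence no substitution fitting $\A xy\B$ maps $x$ and $y$ to positive powers of $a$ and $b$, respectively. The words $\A x$ and $y\B$ have no common variable, so one of the following holds.
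\begin{enumerate}
\item[(a)] No substitution maps $x$ to a positive power of $a$ and $\A x$ onto a suffix of $\C a$.
\item[(b)] No substitution maps $y$ to a positive power of $b$ and $y\B$ onto a prefix of $b\D$.
\end{enumerate}
Suppose that (a) holds. Then $x$ is not short, because $\C a$ ends with $a^m$. Also, $\A xyty\approx\A yxty$ belongs to $\Sigma$, because no substitution separating $x,y$ fits either side. Gather $x$ in the earlier blocks of $\bu$. The other occurrences of $x$ in the block of $c,d$ are free, so we can move them to the immediate left of this pair. Apply the identity and undo the moves. The result is $\bu'$.

If (b) holds, then $y$ is not short, because $b\D$ begins with $b^m$, and $xtxy\B\approx xtyx\B$ belongs to $\Sigma$. We argue in the same way, gathering $y$ to the right of the pair.
\end{proof}

\section{Recognizing finitely based words among words with at most two non-linear variables}\label{secMain}

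In the following theorem, (I)$\leftrightarrow$(II) is \cite[Theorem 7.1]{Main}. The equivalence (I)$\leftrightarrow$(III) is \cite[Theorem 7.2]{Main}, restated in terms of junctions.

\begin{theorem}\label{main}
Let $\U$ be a word with at most two non-linear variables, and let $m$ be the largest integer such that $x^my^m$ is an isoterm for $S=S(\{\U\})$. The following are equivalent.

{\rm(I)} $\U$ is FB.

{\rm(II)} At most one of the words $xytxty$, $xtytxy$, $xtxyty$ is an isoterm for $S$. If $xtxyty$ is an isoterm, then $m>1$ and at least one of the words $x^mtxyty$, $ytyxtx^m$ is not an isoterm.

{\rm(III)} One of the following holds:
\begin{enumerate}
\item[(i)] $\U$ has no junction;
\item[(ii)] $\U$ has exactly one junction, and no non-linear variable occurs to its left or none occurs to its right;
\item[(iii)] $\U=\C ab\D$, where $a$ and $b$ are non-linear, $\C$ does not contain $b$, and $\D$ does not contain $a$; and if $k$ is the largest integer such that $\U$ contains $a^kb^k$, then $\C$ does not contain $a^k$ or $\D$ does not contain $b^k$.
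\end{enumerate}
\end{theorem}

Note that (iii) forces $k>1$, because $a$ occurs in $\C$ and $b$ occurs in $\D$.

\begin{proof}
If $\U=a^r$ with $r\ge0$, then $xy\approx yx$ and $x^{r+1}\approx x^{r+2}$ form a basis for $S$, and all three conditions hold. So we assume that $\U$ contains two distinct variables. By Lemma \ref{types}, the three words at the start of (II) are isoterms exactly when types 1, 2 and $\mu$, respectively, occur in $\U$.

{\bf Case 1:} at least two types occur.
Then (I) fails by Corollary \ref{two}, and (II) fails. Condition (III) fails too, since each of (i)--(iii) allows at most one type.

{\bf Case 2:} at most one type occurs, and it is not $\mu$.
Then (I) holds by Proposition \ref{fb}(A) or its dual, (II) holds, and (III) holds by Lemma \ref{shape}(ii).

{\bf Case 3:} type $\mu$ occurs and no other type does.
Write $\U=\C\J\D$ as in Lemma \ref{shape}(ii). Let $h$ be the largest integer such that $\U$ contains $a^hb^h$ or $b^ha^h$. Then $x^hy^h$ is an isoterm. On the other hand, $S\models x^{h+1}y^{h+1}\approx x^hyxy^h$, since no substitution separating $x,y$ fits either side. Hence $m=h$.

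Suppose that (III) holds. Then (iii) holds with $k=m>1$. By Proposition \ref{fb}(B) or its dual, $\U$ is FB and $S$ satisfies \eqref{rho} or its dual. So (I) and (II) hold.

Suppose that (III) fails. We show that all the words \eqref{iso} are isoterms. Then (I) fails by Proposition \ref{power}. Condition (II) fails as well, since $x^mtxyty$ and $ytyxtx^m$ are among these words, up to renaming.

If $m=1$, the only such word is $xtxyty$, which is an isoterm. Let $m>1$. Then $\J=ab$, the word $\C$ contains $a^m$, and $\D$ contains $b^m$. Consequently $\C a$ ends either with $a^{m+1}$ or with a word $a^m{\bf g}a^m$ in which ${\bf g}$ contains a letter other than $a$. The dual statement holds for $b\D$. By the maximality of $m$, the second alternative occurs on at least one side. So $x^mtx^m$ is an isoterm by Lemma \ref{al}.

Let $\be$ be a word \eqref{iso}, and let $S\models\be\approx\be'$. The sets $\{x,t_1\}$ and $\{y,t_2\}$ are stable, because the corresponding deletions of $\be$ are subwords of $x^mtx^m$, up to renaming. Under either alternative on each side, some substitution with $x\mapsto a$ and $y\mapsto b$ fits $\be$. It then fits $\be'$, so every $x$ precedes every $y$ in $\be'$. Therefore $\be'=\be$.
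\end{proof}

\end{document}
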